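# Arithmetic and thin monodromy of Kodaira fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter and Tshishiku proved that the Atiyah–Kodaira fibrations built from a curve of genus $g\ge5$ have arithmetic monodromy, and asked whether every Kodaira fibration does. We prove their theorem for all $g\ge2$ and extend it to large classes of branched covers with other Galois groups. We also answer their question in the negative, by constructing a Kodaira fibration of genus 3 with thin monodromy.

## 1. Introduction

A *Kodaira fibration* is a non-isotrivial smooth family $E\to B$ of compact complex curves over a compact curve. Its *monodromy group* is the image of $\pi_1(B)$ acting on the first homology of a fibre. This group is *arithmetic* if it has finite index in the integer points of its Zariski closure, and *thin* otherwise.

Let $X$ be a curve of genus $g\ge2$. We call $E\to B$ a *Kodaira–Parshin fibration* if $B\to X$ is a finite unramified cover and $E$ is a finite cover of $B\times X$ branched exactly along the graph. The fibre $Z$ is then a cover of $X$ branched at one moving point $p$. Write $W\to X$ for the Galois closure of $Z\to X$, $G$ for its group, and $c\in G$ for the local monodromy at $p$.

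The Atiyah–Kodaira fibrations are examples. Let $Y\to X$ be an unramified cyclic cover of degree $m\geq 2$, and let $B\to Y$ be the mod $m$ homology cover. Then $E^{nn}(X,m)$ is an $m$-fold cyclic cover of $B\times Y$, branched along the preimage of the diagonal of $X\times X$. It depends on an $m$-th root of the branch divisor. For the choice made in [ST], $G$ is the Heisenberg group mod $m$. The standard generators $a_1,b_1$ of $\pi_1(X-p)$ map to its two generators, and the others map to $1$. The associated fibration with fibre $W$ is denoted $E(X,m)$.

### Known results

- Salter and Tshishiku [ST] proved that $E^{nn}(X,m)$ and $E(X,m)$ have arithmetic monodromy for $g\ge5$. They asked whether every Kodaira fibration has arithmetic monodromy.
- Looijenga [L], extending [GLLM], proved arithmeticity for the action of the *whole* equivariant mapping class group when the cover is trivial over a subsurface of genus two. Triviality over a subsurface of genus one gives the same on each isotypic factor, apart from some cyclic and quaternionic factors [L, Remark 5.6].
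- The Zariski closure of Kodaira–Parshin monodromy was determined by Lawrence and Venkatesh [LV] for $G=\mathrm{Aff}(q)$. Landesman, Litt and Sawin [LLS] determined it when $g$ is large compared with the dimensions of the irreducible representations of $G$. Neither paper proves arithmeticity.
- Flapan [F] listed the possible connected monodromy groups in fibre genus 3, and left open whether a form of $\mathrm{SL}_3$ occurs.

### New results

**Theorem A.** *Let $g\ge2$ and $m\ge2$.*

1. *The fibrations $E^{nn}(X,m)$ and $E(X,m)$ of [ST] have arithmetic monodromy.*
2. *If $m$ is prime, then $E^{nn}(X,m)\to B$ has arithmetic monodromy for every choice of root. So does the second fibration $E^{nn}(X,m)\to Y$, if the root restricted to $B\times\{y\}$ is pulled back from a root on $Y$.*

The range $g\geq2$ is the full range of the construction. The last condition in (2) can always be arranged without changing $Z$, since the roots form a torsor under $H^1(B;\mathbb Z/m)\oplus H^1(Y;\mathbb Z/m)$.

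For the general statements, write $\mathbb QG$ as a product of simple algebras $A$, and correspondingly $H_1(W;\mathbb Q)=\bigoplus H_A$. Call $A$ *ramified* if $c\ne1$ in $A$. Let $\mathbf U_A$ be the centralizer of $G$ in $\mathrm{Sp}(H_A)$, and let $\mathbf G_A$ be the derived group of its identity component. A *handle* is a one-holed torus in $X-p$.

**Theorem B.** *Suppose that $W\to X$ is trivial over a handle. If $g=2$, suppose also that $G$ has no quotient isomorphic to the dicyclic group of order 12 or to $\mathrm{SL}_2(\mathbb F_3)$. Then the monodromy group of the Kodaira–Parshin fibration with fibre $W$ is commensurable with $\prod_{A\text{ ramified}}\mathbf G_A(\mathbb Z)$.*

By the normal form in [LV, §8.4], this applies in every genus $g\ge2$ to the $\mathrm{Aff}(q)$-covers of Lawrence and Venkatesh.

The next criterion does not require a trivial handle. Call a ramified factor $A$ *exceptional* if $g=2$ and $A$ is a definite quaternion algebra over $\mathbb Q$. Let $R$ be a product of ramified factors. Let $d\subset X-p$ be a simple closed curve, and let $S$ be the component of $X-d$ containing $p$. Call $d$ *good for $R$* if:

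- the monodromy of $d$ is $1$ in $R$;
- the image of $\pi_1(S-p)$ spans $R$ over $\mathbb Q$;
- either $d$ is nonseparating, or $X-S$ is a handle whose fundamental group fixes no nonzero vector of $R$.

**Theorem C.** *Suppose that each ramified factor $A$ contributing to $H_1(Z;\mathbb Q)$ is non-exceptional and has a good curve, which may depend on $A$. Then the Kodaira–Parshin fibration with fibre $Z$ has arithmetic monodromy.*

*The hypothesis always holds if $g\ge(r+1)J(r)^2$. Here $r$ is the largest dimension of an irreducible complex representation of $G$, and $J(r)$ is the Jordan constant of $\mathrm{GL}_r(\mathbb C)$.*

Arithmeticity does not extend to all Kodaira fibrations.

**Theorem D.** *There is a Kodaira fibration of fibre genus 3 whose monodromy group is thin. Its Zariski closure is the special unitary group of a hermitian form of signature $(1,2)$ over $\mathbb Q(\sqrt{-3})$. Kodaira fibrations with thin monodromy exist in every odd fibre genus $\ge3$.*

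The use of unipotent elements in §3 follows [GLLM, ST, L]. In particular, the higher-rank part of Theorem B is close to what one gets by combining [L] with Margulis's normal subgroup theorem. The main new ingredients are the use of separating curves (§3), the treatment of a factor of real rank one (§4), and the lattice constructed in §6. The rank-one factor occurs in $E(X,m)$ when $g=2$ and $4\mid m$. We do not decide the two genus 2 cases excluded in Theorem B.

## 2. Preliminaries

Arithmeticity is invariant under commensurability. It also passes to the restriction to an invariant rational subspace, because surjective $\mathbb Q$-morphisms carry arithmetic groups to arithmetic groups.

Let $\mathbf G$ be a connected $\mathbb Q$-almost simple group of real rank at least 2, and let $\Delta$ be an arithmetic subgroup. We use three standard theorems.

- **(RV)** Let $\mathbf N^\pm$ be the unipotent radicals of opposite proper parabolic $\mathbb Q$-subgroups. Then finite-index subgroups of $\mathbf N^+(\mathbb Z)$ and $\mathbf N^-(\mathbb Z)$ together generate a finite-index subgroup of $\mathbf G(\mathbb Z)$ [R, V]; see also [BM].
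- **(NS)** A normal subgroup of $\Delta$ is finite or of finite index [M].
- **(SR)** If $\mathbf G$ is simply connected, every homomorphism $\Delta\to\mathrm{GL}_n(\mathbb Q)$ agrees on a finite-index subgroup with an algebraic representation of $\mathbf G$ [M].

**Lemma 2.1.** *Let $\mathbf G_1,\dots,\mathbf G_k$ be groups as above. If $\Delta\le\prod\mathbf G_i(\mathbb Z)$ projects onto a finite-index subgroup of each factor, then $\Delta$ is arithmetic.*

*Proof.* After isogenies and passage to finite index, we may assume that the $\mathbf G_i$ are simply connected, the projections $\Delta_i$ are torsion-free, and the Zariski closure $\mathbf M$ of $\Delta$ is connected. Since $\mathbf M$ surjects onto each $\mathbf G_i$, it is semisimple and maps isogenously onto some subproduct. So we may assume $\mathbf M=\prod\mathbf G_i$.

Let $\Theta_j$ be the kernel of $\Delta\to\Delta_j$. For $i\ne j$, its image in $\Delta_i$ is trivial or of finite index, by (NS). If it were trivial, the image of $\Delta$ in $\mathbf G_j\times\mathbf G_i$ would be the graph of a homomorphism. By (SR), such a graph is not Zariski dense. So the image has finite index.

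The iterated commutator of the $\Theta_j$ with $j\ne i$ therefore lies in $\Delta\cap\mathbf G_i$ and is Zariski dense in $\mathbf G_i$. By (NS), $\Delta\cap\mathbf G_i$ has finite index in $\Delta_i$. ∎

Let $\mathrm{Mod}(W)^G$ be the group of equivariant isotopy classes of orientation-preserving $G$-equivariant homeomorphisms of $W$. It maps to $\mathrm{Mod}(X,p)$ with finite kernel. Its image is the finite-index stabilizer of the conjugacy class of the monodromy homomorphism $\varphi:\pi_1(X-p)\to G$.

Let $\Gamma$ be the image of $\mathrm{Mod}(W)^G$ in $\mathrm{Sp}(H_1(W))$. Let $\Pi\trianglelefteq\Gamma$ be the image of the kernel of $\mathrm{Mod}(W)^G\to\mathrm{Mod}(X)$. This kernel consists of lifts of point-pushing maps. Hence the monodromy group of the Kodaira–Parshin fibration is commensurable with the restriction of $\Pi$ to $H_1(Z;\mathbb Q)\subset H_1(W;\mathbb Q)$.

The sum of the unramified $H_A$ is the homology of an unbranched cover of $X$. On it, $\Pi$ acts by deck transformations, so through a finite group. For a product $R$ of simple factors, put $H_R=\bigoplus H_A$ and $\mathbf G_R=\prod\mathbf G_A$. Write $\Gamma_R,\Pi_R$ for the restrictions to $H_R$.

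We will use the following observation twice.

**(Twisting)** Let $\rho$ be a homomorphism on $\pi_1(X-p)$ whose local monodromy $\zeta$ at $p$ is central. Pushing $p$ around a simple loop $\gamma$ multiplies $\rho$ by the character $x\mapsto\zeta^{\pm\gamma\cdot x}$, since each crossing inserts a conjugate of $\zeta^{\pm1}$. Thus point-pushing realizes the twist of $\rho$ by every character $H_1(X)\to\langle\zeta\rangle$.

**Lemma 2.2.** *Let $A$ be ramified. Then $\mathbf G_A$ is $\mathbb Q$-almost simple, and $\mathbf G_A(\mathbb Z)$ has finite index in $\mathbf U_A(\mathbb Z)$. The real rank of $\mathbf G_A$ is at least 2 unless $A$ is exceptional. If $A$ is exceptional, the image of $G$ in $A$ is $Q_8$, the dicyclic group of order 12, or $\mathrm{SL}_2(\mathbb F_3)$.*

*Proof.* Let $V$ be an irreducible complex representation belonging to $A$, of dimension $r$. Since $c$ is a product of commutators, it has determinant 1 on $V$. Hence $r\ge\operatorname{codim}V^c\ge2$. By the Chevalley–Weil formula, $V$ has multiplicity
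$$n=(2g-2)r+\operatorname{codim}V^c\ \ge\ 2r+2\ \ge\ 6\tag{1}$$
in $H_1(W;\mathbb C)$, and multiplicity at least $(g-1)r\geq 2$ in each Hodge summand.

According as $V$ is of real, complex or quaternionic type, $\mathbf U_A(\mathbb R)$ is a product of groups $\mathrm{Sp}_n(\mathbb R)$, of groups $\mathrm U(s,t)$ with $s,t\ge2$, or of groups $\mathrm{SO}^*(n)$. Galois conjugation permutes the complexified factors transitively, and $\mathbf U_A/\mathbf G_A$ has compact real points. This proves the first assertion.

The real rank of $\mathrm{SO}^*(n)$ is $\lfloor n/4\rfloor$, with $n$ even. So the total rank is less than 2 only for a single factor $\mathrm{SO}^*(6)$. Then $g=r=2$ and $V$ is quaternionic with rational character, so $A$ is exceptional. The three listed groups are the nonabelian finite subgroups of $\mathrm{SU}(2)$ with rational traces. ∎

## 3. Good curves

**Proposition 3.1.** *Suppose that $R$ has a good curve $d$. For each non-exceptional factor $A$ of $R$, the group $\Pi_R$ contains a finite-index subgroup of $\mathbf G_A(\mathbb Z)$, acting trivially on the other summands of $H_R$.*

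*Proof.* Replace $G$ by its image in $R$, and $W$ by the corresponding quotient. This changes $\Gamma_R$ and $\Pi_R$ only up to finite index. Now $d$ has $|G|$ disjoint lifts. Fix one, $\tilde d$, and let $e\in H_R$ be the projection of its class.

We use the Reidemeister pairing
$$\langle x,y\rangle=\sum_{\sigma\in G}(x\cdot\sigma y)\,\sigma\in R .$$
It is nondegenerate, $R$-linear in $x$, and skew-hermitian for the involution $\bar\sigma=\sigma^{-1}$. The submodule $I=Re$ is isotropic.

**Step 1: cutting along $d$.** Cut $X$ along $d$ and cap both boundary circles with discs. This gives a closed surface $X'$ and a $G$-cover $W'\to X'$, both possibly disconnected. Let $D$ be a cap attached to $S$. Let $\tilde D$ be its lift bounded by $\tilde d$, and let $W_0$ be the component of $W'$ containing $\tilde D$.

On each component of $X'$ the monodromy fixes no nonzero vector of $R$. Hence $H_2(W';\mathbb Q)_R=0$. All relations among the classes $\sigma\tilde d$ come from $H_2(W')$, so $I$ is free of rank one. We also have the usual identification
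$$I^\perp/I=H_1(W';\mathbb Q)_R.$$

If $d$ separates, the torus component of $X'$ contributes nothing to this group. Indeed, a closed torus has no homology with coefficients in a nontrivial character. In either case, therefore, the image of $H_1(W_0;\mathbb Q)$ generates $I^\perp/I$ over $R$. That image is invariant under the stabilizer of $W_0$ in $G$, which spans $R$. It follows that
$$H_1(W_0;\mathbb Q)\longrightarrow I^\perp/I\quad\text{is surjective.}\tag{2}$$

**Step 2: a unipotent radical.** Choose $f\in H_R$ with $\langle e,f\rangle=1$. After replacing $f$ by $f-\frac12\langle f,f\rangle e$, we have $\langle f,f\rangle=0$. Write $H_R=Re\oplus Rf\oplus H^0$, where $H^0\cong I^\perp/I$ is orthogonal to $e$ and $f$.

The stabilizer $\mathbf P$ of $I$ in $\mathbf G_R$ is parabolic. Its unipotent radical $\mathbf N=\prod\mathbf N_A$ consists of the $R$-linear isometries that are trivial on $I$ and on $I^\perp/I$. These are the maps
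$$e\mapsto e,\qquad f\mapsto f+v+\lambda e,\qquad x\mapsto x-\langle x,v\rangle e\quad(x\in H^0),$$
with $v\in H^0$, $\lambda\in R$ and $\bar\lambda-\lambda=\langle v,v\rangle$.

The commutator of elements with vectors $v_1,v_2$ has
$$v=0,\qquad\lambda=\langle v_1,v_2\rangle+\overline{\langle v_1,v_2\rangle}.$$
By (1), $H^0$ has a nonzero component in every factor of $R$. So the two-sided ideal spanned by the values $\langle v_1,v_2\rangle$ is all of $R$. Hence the coordinate $v$ identifies the abelianization of $\mathbf N$ with $H^0$.

**Step 3: dragging the cap.** Let $\tilde\gamma$ be a loop in $W_0$ based at the centre of $\tilde D$, avoiding the preimages of $p$ and of the other cap. Drag $D$ around the projection of $\tilde\gamma$ by an isotopy of $X'$. Choose the isotopy to fix $p$ and the other cap, and to return $D$ to itself by the identity.

Lift this isotopy equivariantly to $W'$, starting from the identity. Since $\tilde\gamma$ is closed, the final map is the identity on all lifted caps. It therefore defines an equivariant homeomorphism $F$ of $W$ fixing every lift of $d$.

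A cycle $x$ on $W$ becomes a chain on $W'$ with endpoints on the caps. Each endpoint on $\sigma\tilde D$ travels around $\sigma\tilde\gamma$ during the isotopy. Thus, for $x\in H_R$,
$$F_*x-x=\pm\langle x,e\rangle[\tilde\gamma]\quad\text{in }I^\perp/I.$$
So $F_*$ lies in $\mathbf N$ and has $v=\pm[\tilde\gamma]$.

By (2), the image of $\Gamma_R\cap\mathbf N$ spans the abelianization of $\mathbf N$. This subgroup is therefore Zariski dense in the unipotent group $\mathbf N$, and so has finite index in $\mathbf N(\mathbb Z)$.

**Step 4: an opposite radical.** Let $\mathbf M\le\mathbf G_R$ be the identity component of the Zariski closure of $\Gamma_R$. Up to finite index, $\Gamma$ is the monodromy group of a family of curves over a finite cover of $\mathcal M_{g,1}$. By Deligne's semisimplicity theorem [D, §4.2], $\mathbf M$ is reductive.

Choose a maximal compact subgroup of $\mathbf G_R(\mathbb C)$ containing one of $\mathbf M(\mathbb C)$. Its Cartan involution preserves $\mathbf M(\mathbb C)$ and takes $\mathbf P(\mathbb C)$ to an opposite parabolic. So $\mathbf M(\mathbb C)$ contains two opposite unipotent radicals, both nontrivial in every simple factor. These generate $\mathbf G_R(\mathbb C)$, and hence $\mathbf M=\mathbf G_R$.

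The condition that $\gamma\mathbf P\gamma^{-1}$ be opposite to $\mathbf P$ is Zariski open in $\gamma\in\mathbf G_R$. It holds for the element $e\mapsto f$, $f\mapsto-e$ that fixes $H^0$. It therefore holds for some $\gamma\in\Gamma_R\cap\mathbf G_R$. By Step 3 and (RV), $\Gamma_R\cap\mathbf G_A$ has finite index in $\mathbf G_A(\mathbb Z)$ for each non-exceptional $A$.

**Step 5: point-pushing.** Let $d'$ be a curve that, together with $d$, bounds an annulus containing $p$. Then $T_dT_{d'}^{-1}$ is a point-push. Let $k$ be the order of $c$, and put $\nu=1+c+\dots+c^{k-1}$. After conjugating $c$, one lift of $d'$ has class $\nu[\tilde d]$.

The map $T_d^kT_{d'}^{-k}$ lifts to an equivariant multitwist, with $k$ twists about each lift of $d$ and one inverse twist about each lift of $d'$. As in [ST], it acts by
$$u(x)=x\pm\langle x,e\rangle(k-\nu)e .$$
Since $c\ne1$ in $A$, we have $k-\nu\ne0$ in $A$. So $u\in\Pi_R$ has a nontrivial unipotent, hence noncentral, component in $\mathbf G_A$.

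The commutators $[u,\gamma]$ with $\gamma\in\Gamma_R\cap\mathbf G_A$ lie in $\Pi_R\cap\mathbf G_A$. There are infinitely many of them, by Zariski density. Thus $\Pi_R\cap\mathbf G_A$ is an infinite normal subgroup of $\Gamma_R\cap\mathbf G_A$, and (NS) completes the proof. ∎

## 4. The quaternion factor

For an exceptional factor, $\mathbf G_A(\mathbb R)$ is isogenous to $\mathrm{SU}(3,1)$. Neither (RV) nor (NS) applies, so we replace both by direct arguments.

**Proposition 4.1.** *Let $g=2$ and $G=Q_8$, and suppose that the cover is trivial over a handle $T$. Let $A$ be the quaternion factor of $\mathbb QG$. Then $\Pi_A$ has finite index in $\mathbf U_A(\mathbb Z)$.*

*Proof.* Here $c=-1$. The cover $\pi:W\to X$ has genus 11. The quotient $\overline W=W/\{\pm1\}$ has genus 5 and is unramified over $X$.

**Step 1: $\Gamma_A$ has finite index in $\mathbf U_A(\mathbb Z)$.** The Hodge structure on $H_A$ defines an algebraic period map from a finite cover of $\mathcal M_{2,1}$ to a torsion-free arithmetic quotient of the symmetric domain of $\mathbf G_A$. A dominant morphism of smooth varieties has finite-index image on fundamental groups. So it suffices to show that the codifferential of the period map is injective at one point.

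Let $V$ be the two-dimensional representation of $Q_8$. The anti-invariant holomorphic forms on $W$ make up $V\otimes\Omega$, with $\dim\Omega=3$. The codifferential is the multiplication map
$$\big(\mathrm{Sym}^2(V\otimes\Omega)\big)^G=\Lambda^2V\otimes\Lambda^2\Omega\longrightarrow H^0(W,K_W^2)^G .$$
Every element of $\Lambda^2\Omega$ is decomposable. So if this map is not injective, there are linearly independent $G$-maps $s,t:V\to H^0(K_W)$ with $s_1t_2=s_2t_1$. Here subscripts denote the values on a basis of $V$.

The function $t_1/s_1=t_2/s_2$ is nonconstant and $G$-invariant. It descends to $X$, where its polar divisor $D$ has degree at least 2. Both $s_i$ vanish on $\pi^*D$, and $\deg K_W=20$. Hence $\deg D=2$ and $D\sim K_X$. Thus $s_1,s_2$ give sections of $K_W-\pi^*K_X$, which is the class of the ramification divisor $\mathcal R$, of degree 4.

The nonconstant function $s_1/s_2$ has degree at most 4 and descends to $\overline W$. It must have degree exactly 2 there. So $\overline W$ is hyperelliptic, and $\mathcal R$ is linearly equivalent to the pullback of its hyperelliptic class $\eta$. Pushing forward to $X$ gives
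$$4p\sim2\,\mathrm{Nm}_{\overline W/X}(\eta).$$
For fixed $X$ there are finitely many possible covers $\overline W$. So this relation holds for only finitely many $p$, and at all other $p$ the codifferential is injective.

**Step 2: $\Gamma_A/\Pi_A$ is finite.** Let $\mathcal L$ be the image of $\mathrm{Mod}(W)^G$ in $\mathrm{Mod}(X)$. There is a surjection $\psi:\mathcal L\to\Gamma_A/\Pi_A$.

A mapping class acting trivially on $H_1(X;\mathbb F_2)$ multiplies $\varphi$ by a character with values in $\{\pm1\}$. By (Twisting), a point-push undoes this. So $\mathcal L$ contains the level 2 subgroup $\mathrm{Mod}(X)[2]$.

Let $a$ be a nonseparating curve on $X$. Sliding $a$ across $p$ multiplies $\varphi(a)$ by $-1$, so we may assume $\varphi(a)\ne1$. Let $k\in\{2,4\}$ be its order. Every component of $\pi^{-1}(a)$ is preserved by $-1\in G$, so its class projects to zero in $H_A$. The multitwist lifting $T_a^k$ therefore acts trivially on $H_A$. Since the kernel of $H_1(X;\mathbb F_2)\to G/\{\pm1\}$ is $H_1(T;\mathbb F_2)$, we obtain
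$$\psi(T_a^4)=1\ \text{ for all such }a,\qquad \psi(T_a^2)=1\ \text{ if }[a]\in H_1(T;\mathbb F_2).\tag{3}$$

Nonzero classes in $H_1(X;\mathbb F_2)$ correspond to pairs of Weierstrass points. Number these points so that the nonzero classes of $H_1(T;\mathbb F_2)$ are $\{4,5\}$, $\{4,6\}$ and $\{5,6\}$.

Let $\iota$ be the hyperelliptic involution. The Birman–Hilden theorem [FM] gives
$$\mathrm{Mod}(X)[2]/\langle\iota\rangle=\pi_1(\mathcal M_{0,6}).$$
A meridian of the divisor $x_i=x_j$ corresponds to $T_a^2$, where $a$ has class $\{i,j\}$. Normalizing $(x_1,x_2,x_3)=(0,1,\infty)$ identifies $\mathcal M_{0,6}$ with the complement of the diagonals in $(\mathbb P^1-\{0,1,\infty\})^3$.

By (3), the meridians of the diagonals die in $\psi(\mathrm{Mod}(X)[2])/\langle\psi(\iota)\rangle$, as do the squares of the other meridians. This group is therefore a quotient of
$$\langle\alpha,\beta\mid\alpha^2,\beta^2,(\alpha\beta)^2\rangle^3\cong(\mathbb Z/2)^6.$$
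So $\psi$ has finite image. ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem B.** Let $R$ be the product of all ramified factors. By van Kampen's theorem, the complement of the trivial handle has monodromy group $G$. So a nonseparating curve in the handle is good for $R$. If no factor is exceptional, Proposition 3.1 and Lemma 2.2 give the result.

Otherwise $g=2$, and $G$ is generated by two elements. By hypothesis and Lemma 2.2, the exceptional factors correspond to normal subgroups with quotient $Q_8$. There is only one such subgroup, since $\mathrm{Aut}(Q_8)$ acts transitively on generating pairs. Proposition 4.1 shows that the projection of $\Pi_R$ to this factor has finite index. Proposition 3.1 shows that $\Pi_R$ contains a finite-index subgroup of the product of the other factors. Together these prove the theorem. ∎

**Proof of Theorem C.** Apply Proposition 3.1 with $R=A$ to each contributing ramified factor. By Lemma 2.1, $\Pi$ acts on the sum of these $H_A$ as an arithmetic group. It acts on the unramified part through a finite group. Restricting to $H_1(Z;\mathbb Q)$ proves the first assertion.

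For the second we use a pigeonhole argument in the style of [DT].

*Claim.* Let $\Sigma$ be a surface of genus $J^2$ with one boundary component. Any homomorphism from $\pi_1(\Sigma)$ to a group of order at most $J$ is trivial on some one-holed torus.

To prove this, choose $J$ disjoint subsurfaces of genus $J$. Each contains a disc with $J$ homologically independent holes, with standard generators $x_1,\dots,x_J$. Two of the $J+1$ products $x_1\cdots x_j$, $0\le j\le J$, have the same image. So some product $x_i\cdots x_j$, which is represented by a nonseparating simple curve, has trivial image. We obtain disjoint curves $d_1,\dots,d_J$ with trivial monodromy and connected complement.

For $0\le i\le J$, let $Q_i$ be the image of $\pi_1(\Sigma-d_{i+1}-\dots-d_J)$. These groups form an increasing chain, so $Q_{i-1}=Q_i$ for some $i$. Take a simple loop $b$ crossing $d_i$ once and missing the other $d_j$. Its monodromy lies in $Q_{i-1}$. Dragging one side of $d_i$ around a loop, as in §3, multiplies the monodromy of $b$ by any chosen element of $Q_{i-1}$. So we can make it trivial. A neighbourhood of $b\cup d_i$ then proves the claim.

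Now let $g\geq(r+1)J(r)^2$, and let $V$ be an irreducible representation belonging to a ramified factor $A$. By Jordan's theorem, the image of $G$ in $\mathrm{GL}(V)$ has a normal abelian subgroup of index at most $J(r)$. Apply the claim to the quotient group on $r+1$ disjoint subsurfaces, and join the resulting handles by arcs. This gives a subsurface $\Sigma'$ of genus $r+1$, with one boundary component, on which $V$ is a sum of at most $r$ characters.

Each of these characters has finite order, so it is trivial on $v_j^\perp$ for some $v_j\in H_1(\Sigma';\mathbb Z)$. The integral symplectic group is transitive on primitive vectors. By induction there is a geometric symplectic basis whose first $r$ pairs span a subgroup containing all the $v_j$. Then $V$ is trivial on the last handle, which gives a good curve for $A$. Since $g\ge3$, no factor is exceptional. ∎

**Proof of Theorem A.** (1) The Heisenberg cover is trivial over the second handle. Its group is nilpotent, while the two groups excluded in Theorem B are not. So Theorem B applies to $E(X,m)$. Restricting to $H_1(Z;\mathbb Q)$ gives the result for $E^{nn}(X,m)$.

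(2) The fibre of the first fibration is a cyclic cover of $Y$. The fibre of the second is the fibre product of such a cover with $B$. In both cases it is an elementary abelian $m$-cover of $Y$ with the same local monodromy at all $m$ points over $p$. The Galois closure over $X$ has the same properties. Thus $G$ has an elementary abelian normal subgroup $G_1$ of index $m$, and $c\in G_1$ is central in $G$.

Let $V$ belong to a ramified factor $A$. Then $c$ acts by a primitive $m$-th root of unity $\zeta$, and $V$ is induced from a character of $G_1$. So $A\subset M_m(\mathbb Q(\zeta))$.

Choose standard generators $a_i,b_i$ so that all except $b_1$ map to $G_1$. Then $[a_1,b_1]$ acts as $\zeta^{\pm1}$. The $m^2$ operators $a_1^ib_1^j$ have distinct eigencharacters under conjugation by $a_1$ and $b_1$, so they are linearly independent. Hence $a_1,b_1$ generate $M_m(\mathbb Q(\zeta))$ as a $\mathbb Q$-algebra. In particular $A=M_m(\mathbb Q(\zeta))$ is not exceptional.

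On the second handle $T$, the representation $V$ is a sum of $m$ characters with values in $\langle\zeta\rangle$. There are $m^2>m$ such characters in all. So there is a character $\chi:H_1(X)\to\langle\zeta\rangle$ such that $\pi_1(T)$ fixes no nonzero vector of $V\otimes\chi$. Then $\partial T$ is good for this twist. By (Twisting), the image of $\partial T$ under a suitable point-push is good for $A$. Theorem C now applies. ∎

## 6. A Kodaira fibration with thin monodromy

This section is independent of §§3–5, and its notation is new. We first construct a Picard modular family of principally polarized abelian threefolds with no curve of decomposable members. We then restrict it to a complete curve with thin monodromy.

### 6.1. The lattice

Let $\delta=\sqrt{-3}$, let $K=\mathbb Q(\delta)$, and let $\mathcal O$ be its ring of integers. On $V=K^3$ put
$$h(u,v)=u_1\bar v_1-u_2\bar v_2-u_3\bar v_3,\qquad q(u)=h(u,u),\qquad\omega(u,v)=\mathrm{tr}_{K/\mathbb Q}\big(h(u,v)/\delta\big).$$
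The form $\omega$ is symplectic. We define a $\mathbb Z$-lattice $L\subset V$ by its completions. It will not be stable under $\mathcal O$.

For $\ell\ne3$, let $L_\ell=(\mathcal O\otimes\mathbb Z_\ell)^3$. Since $\ell$ is unramified in $K$, the form $\omega$ is unimodular on $L_\ell$.

Since $-1$ is a sum of two squares in $\mathbb Z_3$, the space $V\otimes\mathbb Q_3$ has an $h$-orthonormal basis. Write the coordinates in this basis as $X_i+\delta Y_i$, with $X_i,Y_i\in\mathbb Q_3$. Let $L_3$ consist of the vectors with
$$(X_1,X_2,X_3)=(x_1/9,\ x_2/3,\ x_3),\qquad(Y_1,Y_2,Y_3)=(9y_1,\ 3y_2,\ y_3),\qquad x_i,y_i\in\mathbb Z_3.$$
On $L_3$ we have $\omega=2\sum(y_ix_i'-x_iy_i')$ and
$$q=3^{-4}x_1^2+3^{-2}x_2^2+x_3^2+3y_3^2+3^3y_2^2+3^5y_1^2.\tag{4}$$
In particular, $\omega$ is unimodular on $L$.

Call a two-dimensional $\mathbb Q$-subspace $P\subset V$ *unimodular* if $\omega$ is unimodular on $P\cap L$. Write $P_\ell=(P\cap L)\otimes\mathbb Z_\ell$.

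**Lemma 6.1.** *Let $P$ be unimodular.*

1. *The form $q$ is not identically zero on $P$.*
2. *If $P$ is a $K$-line, then $q$ is positive definite on $P$.*

*Proof.* (1) Suppose that $q$ vanishes on $P$, and hence on $P_3$. Since $-1$ is not a square mod 3,
$$v_3(X_1^2+X_2^2)=2\min\big(v_3(X_1),v_3(X_2)\big).\tag{5}$$
For a vector in $P_3$, equation (4) gives $X_1^2+X_2^2\in\mathbb Z_3$. By (5), $X_1,X_2\in\mathbb Z_3$, so $x_1\equiv x_2\equiv0\pmod3$.

It follows that $\omega\equiv2(y_3x_3'-x_3y_3')\pmod3$ on $P_3$. By unimodularity, $(x_3,y_3):P_3\to\mathbb Z_3^2$ is an isomorphism. For the vector with $(x_3,y_3)=(0,1)$, equation (4) gives
$$X_1^2+X_2^2=-3(1+9y_2^2+81y_1^2).$$
The right side has valuation 1, contradicting (5).

(2) Write $P=Ku$. The nonzero values of $q$ on $P$ are $q(u)$ times norms from $K$, and the same holds over each $\mathbb Q_\ell$. We show that $q(u)$ is a local norm at every prime $\ell$.

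For $\ell\ne3$, the lattice $P_\ell$ is free of rank one over $\mathcal O\otimes\mathbb Z_\ell$. Unimodularity says that $q$ takes a unit value on a generator. Units are norms because $\ell$ is unramified.

For $\ell=3$, unimodularity gives $L_3=P_3\oplus P_3^\perp$, where the complement is taken for $\omega$. Since $P$ is $K$-stable, this splitting is also orthogonal for $q$. Diagonalizing both summands gives a diagonalization of $q$ on $L_3$.

At an odd prime, the rank and the determinant class of each Jordan constituent are invariants of a quadratic lattice [OM, §92]. In (4), every constituent has rank one. So every diagonal entry in our new diagonalization is a power of 3 times the square of a unit. Thus $q$ represents a power of $3=\delta\bar\delta$ on $P_3$, and $q(u)$ is a norm at 3.

We have shown that the Hilbert symbol $(q(u),-3)_\ell$ equals 1 for every prime $\ell$. By Hilbert reciprocity it equals 1 at the real place too. Hence $q(u)>0$. ∎

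Let $\mathbb B$ be the complex 2-ball of $h$-positive lines $z\subset V_{\mathbb R}=\mathbb C^3$. Define $J_z$ to be $-i$ on $z$ and $i$ on $z^\perp$. Then $J_z$ preserves $h$, and $\omega(u,J_zu)>0$ for $u\ne0$. So
$$A_z=(V_{\mathbb R}/L,\ J_z,\ \omega)$$
is a principally polarized abelian threefold. It depends holomorphically on $z$, through the standard embedding of $\mathbb B$ in Siegel space.

**Proposition 6.2.** *There are only countably many $z\in\mathbb B$ for which $A_z$ is a nontrivial product of principally polarized abelian varieties.*

*Proof.* Such a product has an elliptic factor. This gives a unimodular plane $P$ with $J_zP_{\mathbb R}=P_{\mathbb R}$. There are countably many rational planes, so it suffices to show that $P$ determines $z$.

Suppose that $P$ is a $K$-line. Then $P_{\mathbb R}$ is an eigenline of $J_z$, so it equals $z$ or lies in $z^\perp$. The space $z^\perp$ is negative definite. By Lemma 6.1(2), $z=P_{\mathbb R}$.

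Suppose that $P$ is not a $K$-line. The form $q|_{P_{\mathbb R}}$ is invariant under the complex structure $j=J_z|_{P_{\mathbb R}}$, and it is nonzero by Lemma 6.1(1). It is therefore definite, and it determines $j$ up to sign. The condition $\omega(u,ju)>0$ fixes the sign. The complex span of $P_{\mathbb R}$ in $\mathbb C^3$ is a copy of $P_{\mathbb R}\otimes\mathbb C$, on which $J_z$ is the complexification of $j$. Its $(-i)$-eigenline is $z$. ∎

### 6.2. A pencil of complete curves

We apply the theorem of Deligne and Mostow [DM, §§10–12] to five points $(x,y,0,1,\infty)$ on $\mathbb P^1$ with weights
$$\mu=\left(\tfrac16,\tfrac13,\tfrac12,\tfrac12,\tfrac12\right).$$
These weights satisfy their condition INT: $(1-\mu_i-\mu_j)^{-1}$ is an integer whenever $\mu_i+\mu_j<1$. The space of stable configurations is
$$Q=\mathbb P^1\times\mathbb P^1-\{(0,0),(1,1),(\infty,\infty)\}.$$
Let $M\subset Q$ be the locus where all five points are distinct. Their theorem gives the following.

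- The hypergeometric monodromy $\pi_1(M)\to\mathrm{PU}(1,2)$ has image a lattice $\Lambda$, and $\Lambda\backslash\mathbb B\cong Q$.
- The map $\mathbb B\to Q$ is unramified over $M$. It has ramification index $(1-\mu_i-\mu_j)^{-1}$ along the curve where points $i$ and $j$ collide. These indices are 3 along $x=0,1,\infty$, 2 along $x=y$, and 6 along $y=0,1,\infty$.

The weights have common denominator 6. So the monodromy preserves an $\mathcal O$-lattice and a $K$-valued hermitian form of signature $(1,2)$. Scaling this form by its determinant, which is positive, makes the determinant a square. Hermitian forms over $K$ are classified by rank, signature and determinant modulo norms, so we may take the form to be $h$.

Since $\Lambda$ is a lattice contained in an arithmetic group, it is commensurable with the image of $\mathbf{SU}(h)(\mathbb Z)$. We take these integer points to be the stabilizer of $L$.

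For $t\ne0,1,\infty$, the curve $C_t=\{y=t\}$ is a *complete* curve in $Q$. Let $N$ be the image of $\pi_1(C_t\cap M)$ in $\Lambda$. The next lemma is an instance of the well-known use of forgetful maps between ball quotients; see [De].

**Lemma 6.3.** *The group $N$ is normal and of infinite index in $\Lambda$, and it is Zariski dense in $\mathbf{PU}(h)$.*

*Proof.* The map $y:M\to\mathbb P^1-\{0,1,\infty\}$ is a fibre bundle with connected fibre $C_t\cap M$. So $y_*$ is surjective on fundamental groups, and its kernel is the image of $\pi_1(C_t\cap M)$. In particular $N$ is normal.

Since $\mathbb B$ is simply connected, the kernel of $\pi_1(M)\to\Lambda$ is normally generated by the meridians of the seven collision curves, each raised to its ramification index. The map $y_*$ kills the meridians of $x=0,1,\infty$ and of $x=y$. It sends the other three to loops around $0,1,\infty$. Hence
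$$\Lambda/N\cong\langle\alpha,\beta\mid\alpha^6,\beta^6,(\alpha\beta)^6\rangle,$$
which is an infinite triangle group.

Finally, $N$ contains the image of a meridian of $x=0$, which has order 3. By Borel density, the Zariski closure of $N$ is a nontrivial normal subgroup of the adjoint simple group $\mathbf{PU}(h)$. It is therefore the whole group. ∎

### 6.3. Proof of Theorem D

Choose a torsion-free finite-index subgroup $\Lambda'\le\mathbf{SU}(h)(\mathbb Z)$ that acts trivially on $L/3L$ and maps into $\Lambda$. We identify it with its image, which has finite index in $\Lambda$. The surface $S=\Lambda'\backslash\mathbb B$ is finite over $Q$. The family $A_z$ defines a map $S\to\mathcal A_3(3)$ to the moduli space with level 3 structure.

By Proposition 6.2, we can choose $t\neq0,1,\infty$ so that $A_z$ is indecomposable for every $z$ over $C_t$. Let $C$ be an irreducible component of the preimage of $C_t$ in $S$ that dominates $C_t$. It is a complete curve.

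Every indecomposable principally polarized abelian threefold is the Jacobian of a smooth curve [OU]. The Torelli map $\mathcal M_3(3)\to\mathcal A_3(3)$ is finite and surjective over the indecomposable locus. Indeed, it is quasi-finite by Torelli's theorem. It is proper there by stable reduction, because a singular stable curve has a non-compact or decomposable Jacobian.

Let $B$ be the normalization of a component of $C\times_{\mathcal A_3(3)}\mathcal M_3(3)$ that dominates $C$. Then $B$ is a smooth complete curve. Pulling back the universal curve gives a smooth family $E\to B$ of genus 3 curves, whose Jacobians form the pullback of the family $A_z$. Its monodromy group $\Delta$ is therefore the image of $\pi_1(B)\to\pi_1(S)=\Lambda'$, acting on $L$.

Let $B^\circ\subset B$ be the preimage of $C_t\cap M$. The map $\pi_1(B^\circ)\to\pi_1(B)$ is surjective, and $\pi_1(B^\circ)\to\pi_1(C_t\cap M)$ has finite-index image. So $\Delta$ is a finite-index subgroup of $N$.

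By Lemma 6.3, $\Delta$ is Zariski dense in $\mathbf{SU}(h)$ and has infinite index in $\mathbf{SU}(h)(\mathbb Z)$. Thus $\Delta$ is thin. It is infinite, so $E\to B$ is not isotrivial and is a Kodaira fibration.

Finally, let $n\ge1$. After a finite base change, $E\to B$ has a section and trivial monodromy mod $n$. Every class in $H^1(\text{fibre};\mathbb Z/n)$ then extends to the total space. A class of order $n$ gives a fibrewise unramified cyclic cover, which is a Kodaira fibration of fibre genus $2n+1$. Its monodromy group restricts, on an invariant rational subspace, to a finite-index subgroup of $\Delta$. So it is thin as well. ∎
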